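\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{I.\arabic{theoremi}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitioni}[theoremi]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{exun}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sR}{\mathscr R}
\newcommand{\E}{\mathbb E_\infty}
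\newcommand{\heart}{\heartsuit}
\newcommand{\evp}{\mathrm{evp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MFG}{\mathcal M^\heartsuit_{\mathrm{FG}}}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Hh}{\mathrm H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}

\title{The essential image of even periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an even periodic spectral stack is recovered from its ring of functions by Gregoric's even periodization. For algebraic stacks satisfying a cohomological finiteness condition, and with no bound on the height, this happens precisely when the stack becomes, over periodic complex bordism, an iterated quotient of an affine by the additive group. A proper stack of the kind studied by Mathew and Meier is recovered if and only if its relative dimension is at most one; this covers $\mathrm{Tmf}$ and its versions with level structure. The open substack of oriented formal groups of height $\le n$ is recovered if and only if $n\le 1$. We also show that the property is not determined by the underlying classical stack and that, unlike To\"en's affineness, it is not preserved by limits.
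\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many $\E$-rings of chromatic homotopy theory are constructed as the ring of functions $\sO(\mX)$ on an even periodic spectral stack $\mX$. There are two senses in which such a ring may remember the stack.
\begin{itemize}
\item It may remember the \textit{sheaves} on $\mX$. The stack is called \textit{$0$-affine} if global sections give an equivalence $\QCoh(\mX)\simeq\Mod_{\sO(\mX)}$. Mathew and Meier \cite{MM} proved this for a large class of stacks which are quasi-affine over the moduli of formal groups.
\item It may remember the \textit{points} of $\mX$. Gregoric \cite{Gre25} attaches to an $\E$-ring $A$ its \textit{even periodization} $\Spec(A)^\evp$, the even periodic stack whose points in an even periodic $\E$-ring $C$ are the maps $A\to C$. He proves, for example, that $\Spec(\mathrm{TMF})^\evp$ is the moduli stack of oriented elliptic curves.
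\end{itemize}
The examples listed in \cite[Theorem I.2]{Gre25} are accompanied by a general result \cite[Theorem I.3]{Gre25}: the functor $A\mapsto\Spec(A)^\evp$ is fully faithful on $\E$-rings whose even filtration converges. Gregoric asks whether its essential image has an explicit description, as To\"en's affine stacks \cite{Toe} do. The best result we know in this direction is the sufficient condition of Balderrama, Davies and Linskens \cite[Theorem C]{BDL}. It applies to $0$-affine stacks which are \textit{affine} over the chromatic base stack $\mM$ of oriented formal groups, and so it does not reach the compactified moduli stack of elliptic curves.

In this paper we give a necessary and sufficient condition. As in To\"en's theory it is a form of unipotence, but it is more restrictive: for instance, it holds for the periodic punctured affine space $\mathbf A^n\smallsetminus 0$ only when $n\le 2$.

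\subsection{Summary of results}

The essential image in question consists of the following stacks.

\begin{definitioni}
An even periodic spectral stack $\mX$ is \textit{evenly affine} if the canonical map $\mX\to\Spec(\sO(\mX))^\evp$ is an equivalence.
\end{definitioni}

Fix an $\E$-structure on periodic complex bordism $\MUP$ and put $\mX_\MUP:=\mX\times\Spec(\MUP)$. If $\mX$ is geometric and even periodic, then the underlying classical stack of $\mX_\MUP$ is the pullback of $\mX^\heart\to\MFG$ to $\Spec(\pi_0\MUP)$.

\begin{definitioni}
A geometric even periodic stack $\mX$ is \textit{concentrated} if $\mX_\MUP^\heart$ has finite quasi-coherent cohomological dimension and the map $\sO(\mX)\otimes\MUP\to\sO(\mX_\MUP)$ is an equivalence. It is \textit{algebraic over $\mM$} if $\mX_\MUP^\heart$ is an algebraic stack.
\end{definitioni}

The stacks in Gregoric's list have both properties; see Example \ref{concentrated examples}. We assume neither Landweber exactness, nor noetherianity, nor bounded height.

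For a spectral stack $\mZ$ and a class $y\in\pi_{-1}\sO(\mZ)$, we call the stack of nullhomotopies of $y$ an \textit{additive bundle} over $\mZ$. On points in an even ring $C$, it is a torsor for the additive group $\Omega^\infty C$. Here is our main result.

\begin{theoremi}\label{main}
Let $\mX$ be concentrated and algebraic over $\mM$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mX$ is evenly affine.
\item For every even periodic $\sO(\mX)$-algebra $C$, the projection
$$\mX\times_{\Spec(\sO(\mX))}\Spec(C)\to\Spec(C)$$
is an equivalence of spectral stacks.
\item There is a finite tower of additive bundles $\mZ_m\to\cdots\to\mZ_0=\mX_\MUP$ in which $\mZ_m$ is affine.
\end{enumerate}
If $\mX$ is rational, or if $\mX^\heart_\MUP$ is a separated algebraic space, they are also equivalent to:
\begin{enumerate}[label=(\alph*), start=4]
\item $\mX\simeq\Spec(R)^\evp$ for some $\E$-ring $R$.
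\end{enumerate}
For rational $\mX$, algebraicity can be dropped if transfinite towers are allowed in (c).
\end{theoremi}

The stacks which are affine over $\mM$ are those for which one can take $m=0$. The main difficulty is the implication from (a) to (c). Condition (a) only concerns even rings, whereas away from characteristic zero the free $\E$-algebras which make up an additive tower have odd homotopy.

In three situations the criterion can be expressed in classical terms.

\begin{theoremi}\label{classical}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\mX$ be concentrated, with $\mX^\heart_\MUP$ of cohomological dimension $\le1$. Then $\mX$ is evenly affine if and only if every nonzero quasi-coherent sheaf on $\mX^\heart_\MUP$ has a nonzero global section.
\item Let $Y$ be a quasi-compact algebraic stack with affine diagonal and finite cohomological dimension. Then $Y[\beta^{\pm1}]:=Y\times_{\Spec(\Z)}\Spec(\Z[\beta^{\pm1}])$, where $|\beta|=2$, is evenly affine if and only if some finite tower of $\Ga$-torsors over $Y$ ends in an affine scheme.
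\item Let $\mX$ be a geometric even periodic stack for which $\mX^\heart\to\MFG$ is flat and quasi-affine. Suppose that $\mX^\heart$ is a Deligne-Mumford stack, proper and flat over a noetherian domain of characteristic zero. Then $\mX$ is evenly affine if and only if the fibers of $\mX^\heart$ have dimension $\le1$.
\end{enumerate}
In each case, a stack which fails the criterion is not of the form $\Spec(R)^\evp$ for any $\E$-ring $R$.
\end{theoremi}

Part (c) gives $\Spec(\mathrm{Tmf})^\evp\simeq\overline{\mM}{}^{\mathrm{or}}_{\mathrm{Ell}}$, together with the analogous statements with level structure (Corollary \ref{Tmf}). It also shows that quasi-affineness over $\mM$ is not sufficient in general. The height filtration is another instance of this. Let $\mM^{\le n}\subseteq\mM_{(p)}$ be the open substack on which the Quillen formal group has height $\le n$.

\begin{theoremi}\label{height}
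The stack $\mM^{\le n}$ is equivalent to $\Spec(L_n\Sph)^\evp$ for $n\le1$. For $n\ge2$ it is not the even periodization of any affine. The map $\Spec(L_n\Sph)^\evp\to\Spec(L_n\Sph)\times\mM$ is an equivalence if and only if $n$ is even.
\end{theoremi}

Two examples limit how much simpler a description of the essential image could be.

\begin{theoremi}\label{examples}
Work over $k=\Q[\beta^{\pm1}]$.
\begin{enumerate}[label=(\alph*)]
\item There are two geometric even periodic stacks with underlying classical stack $\mathrm B\Ga^5$, and with the same formal group, of which exactly one is evenly affine.
\item The stack $\mathrm B\Ga[\beta^{\pm1}]$ is evenly affine. Its countable power over $\Spec(k)$, formed in even periodic stacks, is not, although it carries a transfinite tower of additive bundles which ends in an affine.
\end{enumerate}
\end{theoremi}

By (a), no criterion in terms of $\mX^\heart\to\MFG$ alone can replace Theorem \ref{main}. By (b), evenly affine stacks are not closed under limits, in contrast with To\"en's affine stacks, and the last assertion of Theorem \ref{main} needs its finiteness hypothesis.

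We leave two points open. For concentrated stacks which are neither algebraic, nor rational, nor of cohomological dimension $\le1$, we prove that a transfinite tower suffices, but we prove that it is necessary only when $\mX_\MUP$ is $0$-affine. We also do not know whether (d) implies (a) in the full generality of Theorem \ref{main}.

\subsection{Related work}

The closest earlier results are those of \cite{Gre25} and \cite{BDL}. Two entries of \cite[Theorem I.2]{Gre25} call for comment. The formula for $\mathrm{Tmf}$ is stated there, but in \cite[Section 4.8]{Gre25} it is deduced from quasi-affineness alone, together with an equivalence $\overline{\mM}{}^{\mathrm{or}}_{\mathrm{Ell}}\simeq\Spec(\mathrm{Tmf})\times\mM$. The latter equivalence is false, as \cite{BDL} observes, and we know of no earlier complete proof of the formula. The entry for $L_n\Sph$ has to be corrected as in Theorem \ref{height}; see Remark \ref{two readings}.

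Several of our techniques come from elsewhere. Killing odd classes by even cells is basic to Pstr\k{a}gowski's treatment of the even filtration \cite{Pst}, where it is done for modules. Hahn, Raksit and Wilson \cite{HRW} use Wilson spaces to produce even $\E$-rings, and we use them for a similar purpose. The self-maps in Section \ref{section char p} are modelled on those of Hopkins and Smith \cite{HS}. Generation of derived categories of schemes by means of sections with affine non-vanishing locus is the subject of \cite{IO}. The relation between stabilizers and cohomological dimension is due to Hall and Rydh \cite{HR}, from whom we also adapt the word ``concentrated''. Unipotence conditions on classical stacks are studied in \cite{BHM}.

\subsection{Notation and terminology}

We use the framework of \cite{Gre25}. Spectral stacks are accessible fpqc sheaves on all $\E$-rings, with flatness as in \cite{SAG}. Even periodic means even and weakly $2$-periodic. Even periodic stacks are the colimits of even periodic affines, and a map between them is an equivalence if it is one on points in even periodic rings. For an even periodic stack $\mZ$ we have
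\begin{equation}\label{adjunction}
\Map(\mZ,\Spec(R)^\evp)\simeq\Map(R,\sO(\mZ)).
\end{equation}
Algebras are $\E$-algebras unless we say otherwise. A \textit{Bott element} of an $\E$-ring is an invertible class $\beta$ of degree $2$. Every even algebra over a ring with a Bott element is even periodic.

\section{Additive towers}

In this section we prove the criterion under the additional assumption of $0$-affineness. That assumption is removed in Section \ref{section 0-affine}.

\subsection{Geometric stacks of finite cohomological dimension}

A spectral stack $\mZ$ is \textit{geometric} if it has affine diagonal and an fpqc cover $\Spec(B^0)\to\mZ$, called an atlas. We write $\Spec(B^\bullet)$ for the \v Cech nerve. For a geometric even periodic stack, $B^0$ is even periodic. The classical stack $\mZ^\heart$ is presented by the flat groupoid $\Spec(\pi_0B^\bullet)$. The cohomology of a quasi-coherent sheaf on $\mZ^\heart$ is that of the associated cosimplicial module. It commutes with filtered colimits and with pushforward along affine morphisms. We write $\cd(\mZ^\heart)$ for the cohomological dimension.

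If $\cd(\mZ^\heart)$ is finite, then for $\sF\in\QCoh(\mZ)$ the descent spectral sequence
\begin{equation}\label{DSS}
\Hh^s(\mZ^\heart;\pi_t\sF)\Longrightarrow\pi_{t-s}\Gamma(\mZ;\sF)
\end{equation}
has finitely many rows and converges strongly. For an algebra $D$ over $A=\sO(\mZ)$ we put
$$\mZ_D:=\mZ\times_{\Spec(A)}\Spec(D).$$
This is the relative spectrum of $D\otimes_A\sO_\mZ$. It is geometric, and $\mZ_D^\heart$ is the relative spectrum of $\pi_0(D\otimes_A\sO_\mZ)$ over $\mZ^\heart$. (The subscript $\MUP$ keeps the meaning it has in the introduction.)

\begin{lemma}\label{basic}
Let $\mZ$ be geometric with $\cd(\mZ^\heart)<\infty$, and let $A=\sO(\mZ)$.
\begin{enumerate}[label=(\alph*)]
\item The functor $\Gamma$ preserves colimits, and $M\otimes_A\Gamma(\sF)\simeq\Gamma(M\otimes_A\sF)$ for every $A$-module $M$. In particular $\sO(\mZ_D)\simeq D$, and $\mZ$ is $0$-affine if and only if $\Gamma$ is conservative.
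\item If $\mZ^\heart$ is an affine scheme, then $\mZ$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral sequence \eqref{DSS} shows that $\Gamma$ preserves sums, and hence all colimits. The displayed formula holds for $M=A$, and therefore for all $M$. So the left adjoint of $\Gamma$ is fully faithful, which gives the last assertion of (a).

In (b), the spectral sequence is concentrated in the row $s=0$, so $\pi_*A=\Hh^0(\mZ^\heart;\pi_*\sO_\mZ)$. Classical flat descent then shows that $A\to B^0$ is faithfully flat, with cobar construction $B^\bullet$.
\end{proof}

\begin{lemma}\label{cancel}
Let $Z\to X$ be an affine morphism of classical or spectral stacks. If it factors through an affine $T$, then $Z$ is affine.
\end{lemma}

\begin{proof}
The stack $Z$ is a retract of the affine $Z\times_XT$.
\end{proof}

We will use the following results of Rydh.

\begin{theorem}[{\cite[Theorems A and C, Section 8]{Ryd15}}]\label{Rydh}
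All stacks in this statement are quasi-compact, quasi-separated and algebraic.
\begin{enumerate}[label=(\alph*)]
\item If a filtered inverse system of stacks $Y_\lambda$ with affine transition maps has an affine scheme as its limit, then $Y_\lambda$ is affine for all large $\lambda$.
\item On an algebraic space, every quasi-coherent sheaf is the union of its quasi-coherent subsheaves of finite type.
\item An algebraic space which receives a finite surjection from an affine scheme is affine.
\end{enumerate}
\end{theorem}

\begin{definition}
A geometric even periodic stack $\mX$ is \textit{strongly concentrated} if $\sO(\mX)$ has a Bott element and $\cd(\mX^\heart)<\infty$.
\end{definition}

It is convenient to have a name for condition (b) of Theorem \ref{main}:
\begin{enumerate}[label=($\star$)]
\item \textit{The map $\mX_C\to\Spec(C)$ is an equivalence for every even periodic $\sO(\mX)$-algebra $C$.}
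\end{enumerate}
It implies that $\mX$ is evenly affine, because the fibers of $\mX(C)\to\Map(\sO(\mX),C)$ are the anima of sections of the maps $\mX_C\to\Spec(C)$. If $\mX$ is strongly concentrated, then by Lemma \ref{basic} condition ($\star$) just says that each $\mX_C^\heart$ is affine.

\begin{lemma}\label{to MUP}
Let $\mX$ be concentrated. Then $\mX_\MUP$ is strongly concentrated, and:
\begin{enumerate}[label=(\alph*)]
\item If $\mX\simeq\Spec(R)^\evp$, then $\mX_\MUP\simeq\Spec(R\otimes\MUP)^\evp$. If $\mX$ is evenly affine, so is $\mX_\MUP$.
\item If $\mX_\MUP$ satisfies $(\star)$, so does $\mX$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is even periodic, then $C\otimes\MUP$ is faithfully flat over $C$. Hence $\mX_\MUP$ is geometric and even periodic, and (a) follows by comparing even periodic points and using $\sO(\mX_\MUP)\simeq\sO(\mX)\otimes\MUP$. For (b), the base change of $\mX_C\to\Spec(C)$ along the cover $C\to C\otimes\MUP$ is the corresponding map for $\mX_\MUP$ and the $\sO(\mX_\MUP)$-algebra $C\otimes\MUP$.
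\end{proof}

\begin{exun}\label{concentrated examples}
If $A$ is connective and $A\otimes\MU$ is even, then $\mX=\Spec(A)\times\mM$ has $\sO(\mX)\simeq A$ by \cite[Section 4.7]{Gre25}, and $\mX_\MUP\simeq\Spec(A\otimes\MUP)$. So $\mX$ is concentrated and algebraic over $\mM$. This covers $\Sph$, $\MU$ and $\Z$.

The same conclusion holds for every $0$-affine geometric even periodic $\mX$ for which $\mX^\heart\to\MFG$ is quasi-affine. Indeed, $\Gamma$ then preserves colimits, and $\mX_\MUP^\heart$ is a quasi-affine scheme. By the Main Theorem of \cite{MM}, $0$-affineness holds whenever $\mX^\heart$ is a noetherian separated Deligne-Mumford stack, flat and quasi-affine over $\MFG$. This covers the stacks defining $\mathrm{KO}$, $\mathrm{TMF}$ and $\mathrm{Tmf}$. Finally, $\mM^{\le n}$ is $0$-affine with $\sO(\mM^{\le n})\simeq L_n\Sph$ by \cite[Theorem 3.3.1]{Gre21}; see also \cite[Theorem A]{BDL}.
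\end{exun}

\subsection{Even cells and additive bundles}

\begin{cons}
Let $\Sph\{y\}$ be the free $\E$-ring on a class of degree $-1$, augmented by $y\mapsto0$. The \textit{additive bundle} attached to $y\in\pi_{-1}\sO(\mZ)$ is
$$\mZ\times_{\Spec(\Sph\{y\})}\Spec(\Sph)\to\mZ.$$
An \textit{additive tower} over $\mZ$ is an inverse system $(\mZ_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, with the following properties: $\mZ_0=\mZ$, each $\mZ_{\alpha+1}\to\mZ_\alpha$ is an additive bundle, and $\mZ_\alpha=\varprojlim_{\gamma<\alpha}\mZ_\gamma$ at limit ordinals. We call $\mZ_\lambda$ its \textit{top}. Towers of $\Ga$-torsors over a classical stack are defined in the same way.

Dually, an \textit{even cell extension} of $\E$-rings is a transfinite composite of maps of the form $D\to D\otimes_{\Sph\{y\}}\Sph$.
\end{cons}

\begin{lemma}\label{cells}
Let $\mX$ be strongly concentrated and let $A=\sO(\mX)$.
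\begin{enumerate}[label=(\alph*)]
\item The additive towers over $\mX$ are exactly the systems $(\mX_{A_\alpha})$, where the $A_\alpha$ are the stages of an even cell extension of $A$.
\item A map from $A$ to an even ring extends over every even cell extension.
\item There is an even cell extension $A\to A_\infty$ with $A_\infty$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction from $\sO(\mX_{A_\alpha})\simeq A_\alpha$. Part (b) holds because classes of degree $-1$ vanish in an even ring. For (c), attach cells to kill every element of $\pi_{-1}A$, and repeat this countably many times. The colimit has $\pi_{-1}=0$ and a Bott element, so it is even.
\end{proof}

\begin{lemma}\label{shorten}
Let $\mX$ be strongly concentrated with $\mX^\heart$ algebraic. If some additive tower over $\mX$ has affine top, then some finite one does. The same holds for towers of $\Ga$-torsors over a quasi-compact algebraic stack with affine diagonal.
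\end{lemma}

\begin{proof}
Let $(\mZ_\alpha)$ be the given tower, and let $\alpha$ be the least ordinal such that $\mZ_\alpha$ carries a finite tower with affine top. Then $\alpha$ is not a successor. Suppose that it is a nonzero limit ordinal. The functor $\pi_{-1}\sO$ takes filtered limits of stacks affine over $\mX$ to colimits. So the finitely many classes defining the finite tower can be descended one after another, and the tower is pulled back from some $\mZ_\gamma$ with $\gamma<\alpha$. Its affine top is the limit of the tops of the pullbacks to $\mZ_\delta$, for $\gamma\le\delta<\alpha$. The same is true of the underlying classical stacks. By Theorem \ref{Rydh}(a) and Lemma \ref{basic}(b), one of these tops is affine, which contradicts minimality. Hence $\alpha=0$.

For $\Ga$-torsors, replace $\pi_{-1}\sO$ by $\Hh^1(-;\sO)$.
\end{proof}

\begin{prop}\label{formal criterion}
For a strongly concentrated stack $\mX$, the following are equivalent:
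\begin{enumerate}[label=(\roman*)]
\item $\mX$ is evenly affine and $0$-affine.
\item $\mX$ satisfies $(\star)$.
\item Some additive tower over $\mX$ has affine top.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=\sO(\mX)$. Assume (i), and let $C$ be an even $A$-algebra. Its structure map comes from a point $x:\Spec(C)\to\mX$, which is an affine morphism. Since $\Gamma(x_*\sO)\simeq C$, the counit $C\otimes_A\sO_\mX\to x_*\sO$ is an equivalence by $0$-affineness. Taking relative spectra gives (ii).

Assume (ii). We have seen that $\mX$ is then evenly affine. Taking $C=B^0$ identifies $\mX_{B^0}\to\mX$ with the atlas. By Lemma \ref{basic}(a), the restriction of any $\sF$ to the atlas is therefore $B^0\otimes_A\Gamma(\sF)$. So $\Gamma$ is conservative, and (i) holds. Taking instead $C=A_\infty$ as in Lemma \ref{cells}(c) gives (iii).

Assume (iii), so that $\mX_{A'}$ is affine for some even cell extension $A'$. Any even $A$-algebra $C$ can be made into an $A'$-algebra. Then $\mX_C\simeq\mX_{A'}\times_{\Spec(A')}\Spec(C)$ is affine, which gives (ii).
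\end{proof}

\section{From points to sheaves}\label{section 0-affine}

We now show that the assumption of $0$-affineness in Proposition \ref{formal criterion}(i) is redundant for rational stacks and for algebraic stacks.

\subsection{The rational case}

\begin{prop}\label{rational}
Let $\mX\simeq\Spec(R)^\evp$ be strongly concentrated and rational. Then some additive tower over $\mX$ has affine top, and its underlying classical stacks form a tower of $\Ga$-torsors over $\mX^\heart$. In particular, $\mX$ satisfies $(\star)$ and is $0$-affine.
\end{prop}

\begin{proof}
Let $B$ be a rational even ring with a map $\Sph\{y\}\to B$. A nullhomotopy of $y$ identifies $B\otimes_{\Sph\{y\}}\Sph$ with the free $B$-algebra on a class $t$ of degree $0$, whose homotopy is $\pi_*(B)[t]$. Changing the nullhomotopy translates $t$ by an element of $\pi_0B$. It follows by induction that all stages of an additive tower over $\mX$ are geometric and even periodic, and that their underlying stacks form a tower of $\Ga$-torsors.

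Take $A_\infty$ as in Lemma \ref{cells}(c) and put $\mZ=\mX_{A_\infty}$. Both the stack $\mZ$ and the ring $\sO(\mZ)\simeq A_\infty$ are even periodic. By \eqref{adjunction} we have $\Map(\mZ,\mX)\simeq\Map(R,A_\infty)\simeq\mX(A_\infty)$. So the projection $\mZ\to\mX$ factors through $\Spec(A_\infty)$, and $\mZ$ is affine by Lemma \ref{cancel}. Now apply Proposition \ref{formal criterion}.
\end{proof}

\subsection{Wilson spaces and the existence of sections}

Integrally the stack $\mX_{A_\infty}$ is not evidently even, and the preceding argument does not apply. We replace $\mX$ by the $1$-skeleton of its \v Cech nerve. There, odd classes can be killed by flat extensions, because no cocycle condition has to be satisfied.

\begin{definition}
A classical stack \textit{has enough sections} if every nonzero quasi-coherent sheaf on it has a nonzero global section.
\end{definition}

This property passes from $Y$ to any stack quasi-affine over $Y$, since pushforward along a quasi-affine morphism takes nonzero quasi-coherent sheaves to nonzero ones.

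Let $W=\Omega^\infty\Sigma^2\MU$. By Wilson's theorem \cite{Wil}, see also \cite{RW}, the integral homology of $W$ is free and concentrated in even degrees. As $W$ is simply connected, we may fix a cell structure with one $0$-cell and only even cells. For an even ring $C$ with a Bott element, the algebra $C[W]=C\otimes\Sigma^\infty_+W$ is therefore even. The skeletal filtration of $\pi_0C[W]$ starts with $\pi_0C$, and has associated graded $\pi_0C\otimes\Hh_*(W;\Z)$. Let $s\in\pi_0C[W]$ be $\beta^{-1}$ times the reduced class of the map $S^2\to W$ given by the unit of $\MU$.

\begin{lemma}\label{translation}
For every $c\in\pi_0C$ there is a $C$-algebra endomorphism $\tau$ of $C[W]$ such that $\tau(s)=s+c$, and such that $\pi_0\tau$ preserves the skeletal filtration and is the identity on the associated graded.
\end{lemma}

\begin{proof}
Regard $\beta c\in\pi_2C=\pi_2\,\mathrm{gl}_1C$ as a map $\Sigma^2\Sph\to\mathrm{gl}_1C$. It extends over $\Sigma^2\MU$, because $\MU$ has even cells and $\mathrm{gl}_1C$ has even homotopy. The extension is adjoint to a $C$-algebra map $\varphi:C[W]\to C$ with $\varphi(s)=c$. The diagonal of $W$ is an infinite loop map, and so it induces an algebra map $\Delta:C[W]\to C[W]\otimes_CC[W]$. Put $\tau=(\mathrm{id}\otimes\varphi)\circ\Delta$.

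Since $s$ is spherical, it is primitive, and so $\tau(s)=s+c$. Let $a$ lie in filtration $m$. By cellular approximation and counitality, $\Delta(a)-a\otimes1$ is a sum of terms $a'\otimes a''$ with $a'$ in filtration $<m$. Thus $\tau(a)-a$ lies in filtration $<m$.
\end{proof}

\begin{prop}\label{sections}
Let $\mX\simeq\Spec(R)^\evp$ be geometric, and suppose that $\sO(\mX)$ has a Bott element. Then $\mX^\heart$ has enough sections.
\end{prop}

\begin{proof}
Let $F$ be a quasi-coherent sheaf on $\mX^\heart$ with $\Hh^0(F)=0$. By a \textit{pair} we mean a diagram $d_0,d_1:C^0\rightrightarrows C^1$ of even rings, equipped with a map from the diagram $B^0\rightrightarrows B^1$. A pair determines a point of the limit of $\mX(C^0)\rightrightarrows\mX(C^1)$. Pulling $F$ back to $\pi_0C^0$ and $\pi_0C^1$ gives two maps $d_0,d_1:F(C^0)\to F(C^1)$. Call the pair \textit{good} if $C^0$ is faithfully flat over $B^0$ and $d_1-d_0$ is injective on $F(C^0)$. The pair $B^0\rightrightarrows B^1$ is good, and filtered colimits of good pairs are good.

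Given a good pair and $c\in\pi_0C^1$, choose an endomorphism $\tau$ of $C^1[W]$ as in Lemma \ref{translation}, and form
$$d_0[W],\ \tau\circ d_1[W]\,:\,C^0[W]\rightrightarrows C^1[W].$$
This diagram receives a map from the given pair, since $\tau$ is a $C^1$-algebra map. The difference of the two maps $F(C^0[W])\to F(C^1[W])$ preserves the skeletal filtrations. On the associated graded it is $(d_1-d_0)\otimes\mathrm{id}_{\Hh_*(W)}$, which is injective. So the new pair is good. Moreover, the difference of its two structure maps sends $s$ to $c$.

Apply this construction transfinitely to all elements of $\pi_0C^1$, and repeat the process countably many times. We obtain a good pair for which $d_1-d_0:\pi_0C^0\to\pi_0C^1$ is surjective. Let $C$ be its equalizer in $\sO(\mX)$-algebras. As a spectrum, $C$ is the fiber of $d_1-d_0$, so it is even periodic. On even periodic rings the functor $\mX$ agrees with $\Map(R,-)$, so it preserves this equalizer. Thus the point determined by our pair comes from a point of $\mX(C)$.

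The resulting map $F(C)\to F(C^0)$ lands in the kernel of $d_1-d_0$, and hence is zero. But its image generates $F(C^0)$ as a $\pi_0C^0$-module. So $F(C^0)=0$, and $F=0$ by faithful flatness.
\end{proof}

\subsection{Positive characteristic}\label{section char p}

Our next goal is to deduce $0$-affineness from the existence of sections. This needs two preliminary lemmas.

\begin{lemma}\label{stabilizers}
Let $X$ be a quasi-compact algebraic stack with affine diagonal and enough sections.
\begin{enumerate}[label=(\alph*)]
\item If $\cd(X)<\infty$, then every closed substack of $X$ on which a prime $p$ is nilpotent is an algebraic space.
\item If $X$ is an algebraic space, then every nonempty open subset of $X$ contains a nonempty affine open of the form $X_h$, with $h\in\Hh^0(X_\red;\sO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $G$ be the stabilizer of a geometric point of characteristic $p$. The map $\mathrm BG\to X$ is quasi-affine, because the inclusion of a residual gerbe of a quasi-separated algebraic stack is quasi-affine \cite[Theorem B.2]{Ryd11}. So every nonzero representation of $G$ has a nonzero invariant vector; that is, $G$ is unipotent. If $G$ is nontrivial, it therefore contains a subgroup $H$ isomorphic to $\Z/p$ or $\alpha_p$. Then $\mathrm BH\to X$ is also quasi-affine, which forces $\cd(\mathrm BH)<\infty$. This is false for both groups. So all these stabilizers are trivial, and an algebraic stack with trivial geometric stabilizers is an algebraic space.

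For (b), a quasi-separated algebraic space has a dense open subscheme. Hence the given open subset contains a nonempty affine open $\Omega$. The ideal of the complement of $\Omega$ in $X_\red$ is nonzero, so it has a nonzero section $h$. Then $X_h$ is a nonempty principal open of $\Omega$.
\end{proof}

\begin{lemma}\label{lifting}
Let $\mX$ be strongly concentrated, and let $\sR$ be an $\mathbb E_1$-algebra in $\QCoh(\mX)$. Let $Y\to\mX^\heart$ be an affine morphism from an algebraic space, and let $\sO_Y\to\pi_0\sR$ be a map of $\sO_{\mX^\heart}$-algebras whose image is central in $\pi_*\sR$. Suppose that $h\in\Hh^0(Y_\red;\sO)$ and that $Y_h$ is affine. Then some positive power of $h$ lifts to a function on $Y$ whose image in $\Hh^0(\mX^\heart;\pi_0\sR)$ comes from $\pi_0\Gamma(\sR)$.
\end{lemma}

\begin{proof}
By Theorem \ref{Rydh}(b), the nilradical of $\sO_Y$ is a filtered union of nilpotent quasi-coherent ideals. So $h$ lifts to the quotient by one of them, and it remains to pass through finitely many square-zero extensions. For such an extension, with ideal $J$, the obstruction to lifting a function is given by a derivation $\partial$ with values in $\Hh^1(J)$. This group is $h$-power torsion, since $Y_h$ is affine. So $\partial(h^n)=nh^{n-1}\partial(h)$ vanishes for large $n$. We may thus assume that $h$ is a function on $Y$.

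The spectral sequence \eqref{DSS} for $\sR$ is multiplicative, and $h$ is central in its $E_2$-page. The rows $s>0$ are $h$-power torsion, again because $Y_h$ is affine. If a power $g$ of $h$ survives to $E_r$, then $d_r(g^n)=ng^{n-1}d_r(g)$ vanishes for large $n$. There are only finitely many rows, so some power of $h$ is a permanent cycle.
\end{proof}

\begin{theorem}\label{automatic}
Let $\mX\simeq\Spec(R)^\evp$ be strongly concentrated, with $\mX^\heart$ algebraic. Then $\mX$ is $0$-affine.
\end{theorem}

\begin{proof}
Suppose that $\Gamma(\sF)=0$. We must show that $\sF=0$. The stack $\mX\times\Spec(\Q)\simeq\Spec(R\otimes\Q)^\evp$ is $0$-affine by Proposition \ref{rational}, and $\Gamma(\sF\otimes\Q)=0$. So $\sF\otimes\Q=0$. It therefore suffices to show that $\sF/p=0$ for each prime $p$. Assume that $\sF/p\ne0$.

Let $\mathcal T\subseteq\QCoh(\mX)$ be the thick subcategory generated by $\sO_\mX$. It is closed under tensor products, and $\Gamma(K\otimes\sF)=0$ for all $K\in\mathcal T$. Each $K\in\mathcal T$ is dualizable, and hence a retract of $K\otimes K^\vee\otimes K$. Thus for any sheaf $\mathscr G$,
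\begin{equation}\label{powers}
K\otimes\mathscr G\ne0\quad\Longrightarrow\quad K^{\otimes m}\otimes\mathscr G\ne0\ \text{ for all }m\ge0.
\end{equation}
By \eqref{powers} and Zorn's lemma, there is a maximal set $\Sigma$ of equivalence classes of objects of $\mathcal T$ which contains $\sO_\mX$ and $\sO_\mX/p$, is closed under tensor products, and satisfies $K\otimes\sF\ne0$ for all $K\in\Sigma$.

For $K\in\Sigma$, let $Y_K\subseteq\mX^\heart$ be the closed substack defined by the kernel of $\pi_0\sO_\mX\to\pi_0(K\otimes K^\vee)$. It is nonempty, and $Y_{K\otimes K'}\subseteq Y_K\cap Y_{K'}$. So the $Y_K$ form a filtered system, and their intersection $Y$ is nonempty by quasi-compactness. On $Y_{\sO/p}$ we have $p^2=0$. By Proposition \ref{sections} and Lemma \ref{stabilizers}, the stack $Y_{\sO/p}$ and its closed substacks are algebraic spaces, and there is a function $h$ on $Y_\red$ for which $Y_h$ is nonempty and affine.

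We have $Y_\red=\varprojlim(Y_K)_\red$. So $h$ extends to $(Y_K)_\red$ for some $K\in\Sigma$ with $Y_K\subseteq Y_{\sO/p}$. By Theorem \ref{Rydh}(a) we may also assume that $(Y_K)_h$ is affine. Apply Lemma \ref{lifting} to $Y_K$ and the endomorphism algebra $K\otimes K^\vee$. We obtain a self-map $v:K\to K$ whose restriction to the atlas is multiplication by an element $a\in\pi_0B^0$ which lifts a positive power of $h$.

The homotopy sheaves of $K[v^{-1}]\otimes\sF$ are pushed forward from the affine scheme $(Y_K)_h$. So its descent spectral sequence is concentrated in the row $s=0$, and that row detects whether the sheaf vanishes. Its global sections are a colimit of copies of $\Gamma(K\otimes\sF)=0$. Therefore $K[v^{-1}]\otimes\sF=0$.

Let $K'\in\Sigma$. If $K/v\otimes K'\otimes\sF$ were zero, then $v$ would act invertibly on $K\otimes K'\otimes\sF$. This nonzero sheaf would then agree with $K[v^{-1}]\otimes K'\otimes\sF=0$. So $K/v\otimes K'\otimes\sF\ne0$ for all $K'\in\Sigma$. By \eqref{powers} and maximality, $K/v$ belongs to $\Sigma$, and so $Y\subseteq Y_{K/v}$. But $a^2$ acts as zero on the restriction of $K/v$ to the atlas. Hence $h$ vanishes on $Y_\red$, which contradicts $Y_h\ne\emptyset$.
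\end{proof}

\subsection{Proof of the main theorem}

One more result is needed for condition (d).

\begin{prop}\label{separated}
Let $\mX\simeq\Spec(R)^\evp$ be strongly concentrated, and suppose that $\mX^\heart$ is a separated algebraic space. Then $\mX$ satisfies $(\star)$.
\end{prop}

\begin{proof}
Let $C$ be an even $\sO(\mX)$-algebra and put $\mZ=\mX_C$. The composite $R\to\sO(\mX)\to C$ defines a point $x\in\mX(C)$. Let $f:\mZ\to\mX$ be the projection, and let $g$ be the composite of $\mZ\to\Spec(C)$ with $x$. The maps $f$ and $g$ agree after composition with $\mX\to\Spec(R)$. So they agree on every even periodic affine over $\mZ$. The equalizer $E$ of $f^\heart$ and $g^\heart$ is a closed subspace of $\mZ^\heart$.

Suppose that the complement of $E$ is nonempty. The algebraic space $\mZ^\heart$ has enough sections by Proposition \ref{sections}. Apply Lemma \ref{stabilizers}(b), and then Lemma \ref{lifting} with $\sR=f_*\sO_\mZ$. This gives an element $h\in\pi_0\sO(\mZ)=\pi_0C$ whose non-vanishing locus in $\mZ^\heart$ is nonempty, affine and disjoint from $E$. This locus underlies $\mX_{C[h^{-1}]}$, which by Lemma \ref{basic} is the even periodic affine $\Spec(C[h^{-1}])$. So $f$ and $g$ agree on it, a contradiction.

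Hence $E\to\mZ^\heart$ is surjective. The affine morphism $E\to\mX^\heart$ factors through $\Spec(\pi_0C)$, so $E$ is affine by Lemma \ref{cancel}. By Theorem \ref{Rydh}(c), so is $\mZ^\heart$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then $\mX_\MUP$ is evenly affine by Lemma \ref{to MUP}, and $0$-affine by Theorem \ref{automatic}. Proposition \ref{formal criterion} and Lemma \ref{shorten} give (c). If (c) holds, then $\mX_\MUP$ satisfies ($\star$) by Proposition \ref{formal criterion}, and (b) follows from Lemma \ref{to MUP}. We have already seen that (b) implies (a), and (a) obviously implies (d).

If (d) holds, then $\mX_\MUP\simeq\Spec(R\otimes\MUP)^\evp$. Under either of the two additional hypotheses, $\mX_\MUP$ satisfies ($\star$), by Proposition \ref{rational} or Proposition \ref{separated}. So (b) holds. Finally, for rational $\mX$ we can use Proposition \ref{rational} in place of Theorem \ref{automatic}, and algebraicity is then needed only for Lemma \ref{shorten}.
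\end{proof}

\section{Criteria in terms of the underlying classical stack}

\subsection{Cohomological dimension one}

\begin{lemma}\label{Serre}
Let $Z$ be a classical stack presented by a flat groupoid $\Spec(S^\bullet)$ of affine schemes. If $Z$ has enough sections, $\cd(Z)\le1$ and $\Hh^1(Z;\sO)=0$, then $Z$ is affine.
\end{lemma}

\begin{proof}
Let $F$ be a quasi-coherent sheaf, and let $F'\subseteq F$ be the subsheaf generated by its global sections. The functor $\Hh^1$ is right exact and preserves sums, so $\Hh^1(F')=0$. Hence $\Hh^0(F/F')=0$, and $F=F'$. Thus $\sO_Z$ is a compact projective generator. Writing $S=\Hh^0(Z;\sO)$, we find that $M\mapsto M\otimes_S\sO_Z$ is an equivalence from $S$-modules to quasi-coherent sheaves.

Restriction to the atlas is exact and faithful, so $S\to S^0$ is faithfully flat. The pushforward of the structure sheaf of the atlas must be $S^0\otimes_S\sO_Z$, so $S^0\otimes_SS^0\cong S^1$. Therefore $Z\simeq\Spec(S)$.
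\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(a)]
If $\mX\simeq\Spec(R)^\evp$, then $\mX_\MUP^\heart$ has enough sections by Lemma \ref{to MUP} and Proposition \ref{sections}. For the converse, it suffices to prove ($\star$) for $\mZ=\mX_\MUP$. Let $C$ be an even $\sO(\mZ)$-algebra and put $\mathscr C=C\otimes_{\sO(\mZ)}\sO_\mZ$. The descent spectral sequence reduces to exact sequences
$$0\to\Hh^1(\pi_{t+1}\mathscr C)\to\pi_tC\to\Hh^0(\pi_t\mathscr C)\to0.$$
For odd $t$ the middle term vanishes. Since $\mZ^\heart$ has enough sections, $\mathscr C$ is even, and also $\Hh^1(\pi_0\mathscr C)=0$. So $\mZ_C^\heart$ is affine by Lemma \ref{Serre}.
\end{proof}

\subsection{Periodizations of classical stacks}

\begin{proof}[Proof of Theorem \ref{classical}(b)]
The stack $\mX=Y[\beta^{\pm1}]$ is strongly concentrated, with $\mX^\heart\simeq Y$. Put $A=\sO(\mX)$.

Let $Y'\to Y$ be a $\Ga$-torsor, and put $\mX'=Y'[\beta^{\pm1}]$ and $A'=\sO(\mX')$. We claim that $\mX$ satisfies ($\star$) if $\mX'$ does. The pushforward of $\sO_{\mX'}$ to $\mX$ has an exhaustive filtration by polynomial degree. This filtration starts with the unit, and all its graded pieces are $\sO_\mX$. By Lemma \ref{basic}(a), the pushforward is therefore $A'\otimes_A\sO_\mX$, so that $\mX'\simeq\mX_{A'}$. Moreover, $A'$ has a filtration with graded pieces $A$. So if $C$ is an even $A$-algebra, then $C'=C\otimes_AA'$ is even and faithfully flat over $C$. The base change of $\mX_C\to\Spec(C)$ to $C'$ is $\mX'_{C'}\to\Spec(C')$, and the claim follows. By induction, a finite tower with affine top implies that $\mX$ is evenly affine.

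Conversely, suppose that $\mX\simeq\Spec(R)^\evp$. By repeatedly killing all classes in $\Hh^1(-;\sO)$, we obtain a transfinite tower of $\Ga$-torsors whose top $Y_\infty$ has $\Hh^1(Y_\infty;\sO)=0$. Let $\Spec(S^\bullet)$ be the \v Cech nerve of an atlas of $Y_\infty$, and put
$$C=\varprojlim_{[n]\in\mathbf\Delta_{\le2}}S^n[\beta^{\pm1}].$$
As a spectrum, $C$ is the tensor product over $\Z$ of $\Z[\beta^{\pm1}]$ with the truncated normalized complex $N^0\to N^1\to N^2$ of $S^\bullet$. This complex is exact in the middle, so $C$ is even periodic. Therefore $\mX(C)\simeq\varprojlim_{\mathbf\Delta_{\le2}}\mX(S^n[\beta^{\pm1}])$, and the tautological points glue to a point of $\mX(C)$.

Passing to $\pi_0$ gives a map $\Spec(\pi_0C)\to Y$. Descent data for a stack in groupoids only involve $\mathbf\Delta_{\le2}$, so the projection $Y_\infty\to Y$ factors through this map. Thus $Y_\infty$ is affine by Lemma \ref{cancel}, and Lemma \ref{shorten} provides a finite tower.
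\end{proof}

\begin{exun}
Let $U\subseteq\mathrm{SL}_n$ be the unitriangular subgroup. Then $(\mathrm{SL}_n/U)[\beta^{\pm1}]$ is evenly affine, as one sees from a central series of $U$. For $n=2$ this is the periodic punctured plane. On the other hand, for $n\ge3$ every tower of $\Ga$-torsors over $\mathbf A^n\smallsetminus0$ is trivial, so $(\mathbf A^n\smallsetminus0)[\beta^{\pm1}]$ is not evenly affine.
\end{exun}

\subsection{Proper stacks and topological modular forms}

The obstruction in higher dimensions is already visible on surfaces.

\begin{lemma}\label{surface}
Let $S$ be a normal integral proper surface over an algebraically closed field of characteristic zero. Let $U\to S$ be a $\mathbf G_m$-torsor with $U$ quasi-affine. Then no tower of $\Ga$-torsors over $U$ has affine top.
\end{lemma}

\begin{proof}
Write $U=\Spec_S(\bigoplus_{n\in\Z}L^n)$. The radical ideal of the complement of $U$ in $\Spec(\Hh^0(U;\sO))$ is homogeneous. So $S$ is covered by nonempty affine opens $S_s$, where the $s$ are sections of various powers $L^n$. Since $S$ is not affine, none of these $n$ is zero, and $L$ is not torsion. It follows that all the $n$ have the same sign. After replacing $L$ by $L^{-1}$ if necessary, $L$ is therefore ample.

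Put $V=\Spec_S(\bigoplus_{n\ge0}L^n)$, which contains $U$ as an open subscheme. We regard all structure sheaves as sheaves on $S$. The quotient $Q=\sO_U/\sO_V=\bigoplus_{n<0}L^n$ has $\Hh^0(Q)=0$, and $\Hh^2(Q)\ne0$ by Serre duality. Moreover $\Hh^1(Q)=0$ by Mumford's theorem \cite[Theorem 2]{Mum} that the inverse of an ample line bundle on a normal projective surface in characteristic zero has vanishing $\Hh^1$.

Let $(U_\alpha)$ be a tower over $U$. We extend it inductively to a tower $(V_\alpha)$ over $V$, in such a way that $Q_\alpha=\sO_{U_\alpha}/\sO_{V_\alpha}$ has $\Hh^0(Q_\alpha)=\Hh^1(Q_\alpha)=0$ and that $\Hh^2(Q)\to\Hh^2(Q_\alpha)$ is injective. These conditions pass to limit stages. At a successor stage, the vanishing of $\Hh^1(Q_\alpha)$ shows that $\Hh^1(V_\alpha;\sO)\to\Hh^1(U_\alpha;\sO)$ is surjective, so the next torsor extends. The degree filtration exhibits $Q_\alpha$ as a subsheaf of $Q_{\alpha+1}$ whose quotient is filtered by copies of $Q_\alpha$. This quotient has no $\Hh^0$ or $\Hh^1$, and the conditions for $\alpha+1$ follow.

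Since $\Hh^3(S;\sO_{V_\alpha})=0$, the group $\Hh^2(U_\alpha;\sO)$ surjects onto $\Hh^2(Q_\alpha)\ne0$. So no $U_\alpha$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(c)]
The stack $\mX$ is concentrated by Example \ref{concentrated examples}. The scheme $Y=\mX_\MUP^\heart$ is quasi-affine, and so it has enough sections.

Suppose that the fibers have dimension $\le1$, and let $X$ be the coarse moduli space of $\mX^\heart$ \cite{KM}. It is proper over a noetherian affine scheme with fibers of dimension $\le1$, so $\cd(X)\le1$ by the theorem on formal functions. \'Etale locally on $X$, the stack $\mX^\heart$ has a finite cover by an affine scheme. The same is true of $Y$, which is affine over $\mX^\heart$. So $Y\to X$ is affine by Theorem \ref{Rydh}(c). Hence $\cd(Y)\le1$, and $\mX$ is evenly affine by part (a).

Now suppose that some fiber has dimension $\ge2$. By flatness, so does the geometric generic fiber, which has characteristic zero. It has a finite cover by a scheme \cite[Theorem B]{Ryd15}, and so it receives a finite map from a normal integral proper surface $S$. Consider $\mZ=\mX\times\Spec(\Q[\beta^{\pm1}])$. The stack $\mZ^\heart$ is the pullback of $\mX^\heart$ along the map $\Spec(\Q)\to\MFG$ classifying the additive formal group. It is thus a quasi-affine scheme, and a $\mathbf G_m$-torsor over $\mX^\heart\otimes\Q$.

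If $\mX\simeq\Spec(R)^\evp$, then $\mZ\simeq\Spec(R\otimes\Q[\beta^{\pm1}])^\evp$. Proposition \ref{rational} gives a tower of $\Ga$-torsors over $\mZ^\heart$ with affine top. Its pullback along the affine morphism $S\to\mX^\heart\otimes\Q$ contradicts Lemma \ref{surface}.
\end{proof}

\begin{corollary}\label{Tmf}
There is a canonical equivalence
$$\Spec(\mathrm{Tmf})^\evp\simeq\overline{\mM}{}^{\mathrm{or}}_{\mathrm{Ell}}.$$
Likewise, the even periodizations of the rings $\mathrm{Tmf}(N)$ and $\mathrm{Tmf}_1(N)$ of Hill-Lawson \cite{HL} are the spectral compactified modular curves which define them. In each case the even filtration is the descent filtration $\Tot(\tau_{\ge2*}B^\bullet)$ of an \'etale atlas.
\end{corollary}

\begin{proof}
The compactified moduli stack of elliptic curves is proper and flat of relative dimension one over $\Z$. It is flat and quasi-affine over $\MFG$ by \cite[Section 7]{MM}. The modular curves of level $N$ are finite and flat over its base change to $\Z[1/N]$. So Theorem \ref{classical}(c) applies. The last assertion follows from \cite[Theorem I.4]{Gre25}, which identifies the even filtration of $A$ with the global sections of the double-speed Postnikov filtration on $\Spec(A)^\evp$.
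\end{proof}

\begin{exun}
All dimensions occur in Theorem \ref{classical}(c). If $|u_i|=2$, then the complement of the origin in $\Spec(\Q[u_0,\dots,u_d])\times\mM$ satisfies its hypotheses, with underlying scheme $\mathbf P^d_\Q$. This stack is $0$-affine for all $d$, but evenly affine only for $d\le1$.
\end{exun}

\subsection{The $L_n$-local sphere}

\begin{proof}[Proof of Theorem \ref{height}]
The stack $\mU_n=\mM^{\le n}\times\Spec(\MUP)$ is the open complement in $\Spec(\MUP_{(p)})$ of the vanishing locus of the regular sequence $p,v_1,\dots,v_n$. By Example \ref{concentrated examples}, we have $\sO(\mU_n)\simeq L_n\MUP$. For $n\le1$ the scheme $\mU_n^\heart$ is quasi-affine and is covered by at most two affines. So $\mM^{\le n}$ is evenly affine by Theorem \ref{classical}(a).

For $n\ge1$, the descent spectral sequence of $\mU_n$ has exactly two nonzero rows, $s=0$ and $s=n$. The row $s=0$ is $\pi_*\MUP_{(p)}$, and it consists of permanent cycles. It follows that $L_n\MUP$ is even exactly when $n$ is even; this also holds for $n=0$.

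In particular $C=L_2\MUP$ is even periodic, and the edge map $\pi_0C\to\pi_0\MUP_{(p)}$ is a retraction of the unit. So $(p,v_1,\dots,v_n)$ is a proper ideal of $\pi_0C$ for every $n$, and $\mM^{\le n}(C)$ is empty. Suppose that $n\ge2$ and $\mM^{\le n}\simeq\Spec(R)^\evp$. The map $\mU_2\to\mM^{\le n}$ gives a map $R\to\sO(\mU_2)\simeq C$, and hence a point of $\mM^{\le n}(C)$. This is a contradiction.

Finally, $\Spec(L_n\Sph)\times\mM$ has the same even periodic points as $\Spec(L_n\Sph)$. So we must decide when it is an even periodic stack. For even $n$ it has the even periodic atlas $\Spec(L_n\MUP)$. Conversely, if it is even periodic, then so is its product with $\Spec(\MUP)$, which is $\Spec(L_n\MUP)$. The identity of this affine then factors fpqc locally through an even periodic affine. So every odd class of $L_n\MUP$ dies in a faithfully flat extension and is zero, which forces $n$ to be even.
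\end{proof}

\begin{remark}\label{two readings}
In \cite{Gre25}, the stack $\mM^{\le n}$ is described both as the open substack of height $\le n$ and as the stack which classifies complex periodic $L_n$-local rings, namely $\Spec(L_n\Sph)\times\mM$. These differ for $n\ge1$: the second is affine over $\mM$, while $\mU_n$ is not affine. By Theorem \ref{height}, the formula $\Spec(L_n\Sph)^\evp\simeq\mM^{\le n}$ holds exactly for $n\le1$ under the first description, and exactly for even $n$ under the second. The two stacks are also identified among the examples in the introduction of \cite{BDL}. The general theorems of \cite{BDL} quoted above are not affected.
\end{remark}

\section{Two counterexamples}

In this section we model algebras over $k=\Q[\beta^{\pm1}]$ by commutative differential graded algebras.

\subsection{A model for the classifying stack of a vector group}

\begin{cons}\label{model}
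For a set $I$, consider the graded algebras
$$A=k\otimes\Lambda(x_i:i\in I),\qquad B^n=A[t_i^{(0)},\dots,t_i^{(n)}:i\in I],$$
where $|x_i|=-1$ and $|t_i^{(j)}|=0$. Thus $B^\bullet$ is the strict cobar construction of $A\to B^0=A[t_i]$. The \textit{length} of a monomial is its degree in the $x_i$. Let $\delta$ be the $A$-linear derivation with $\delta(t_i^{(j)})=x_i$.

By the Poincar\'e lemma, the $\delta$-homology of $B^n$ is concentrated in length $0$. There it is the polynomial $k$-algebra on the differences $t_i^{(j)}-t_i^{(0)}$. So $\Spec(B^\bullet,\delta)$ is a flat groupoid of even periodic affines. It presents a geometric stack whose underlying classical stack is $\mathrm B\Ga^I$.
\end{cons}

\subsection{Dependence on the spectral structure}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
The stack $\mathrm B\Ga^5[\beta^{\pm1}]$ is evenly affine by Theorem \ref{classical}(b). To construct the second stack, take $I=\{1,\dots,5\}$ in Construction \ref{model} and put $\xi_i=\prod_{j\ne i}x_j$. By the Poincar\'e lemma there are elements $r_i\in\Q[t]\otimes\Lambda^3(x)$ with $\delta r_i=-\xi_i$. Define a $k$-linear derivation $d$ of $B^0$ by
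$$dx_i=\beta\xi_i,\qquad dt_i=x_i+\beta r_i.$$
Monomials of length $\ge6$ vanish, so $d^2x_i=0$ and $d^2t_i=\beta(\xi_i+\delta r_i)=0$. Thus $d$ is a differential. It preserves $A$, and so it extends to $B^\bullet$.

The filtration by length is finite, and $d-\delta$ raises length by $3$. So the homology of $(B^\bullet,d)$ is the same as that of $(B^\bullet,\delta)$. Therefore $\Spec(B^\bullet,d)$ presents a strongly concentrated stack $\mX$ with $\mX^\heart\simeq\mathrm B\Ga^5$. Its formal group is pulled back from $k$, as is that of the first stack. The map $(A,d)\to\Tot(B^\bullet,d)=\sO(\mX)$ is an equivalence. Indeed, on the associated graded of the length filtration this reduces to the exactness of the cobar construction of $\Q\to\Q[t]$.

By Lemma \ref{cells}(a), a finite additive tower over $\mX$ corresponds to algebras $A_m=A[z_1,\dots,z_m]$, where $|z_j|=0$ and $y_j=dz_j$ is a cycle of degree $-1$ in $A_{j-1}$. For degree reasons,
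$$y_j=y_{j,1}+\beta y_{j,3}+\beta^2y_{j,5},\qquad y_{j,l}\in\Q[z_1,\dots,z_{j-1}]\otimes\Lambda^l(x).$$
We claim that all $y_{j,1}$ vanish. Assume this for $j\le m$, and write $y_{m+1,1}=\sum_if_ix_i$ with $f_i\in\Q[z_1,\dots,z_m]$. The component of length $4$ of the equation $dy_{m+1}=0$ reads
$$\sum_if_i\,\xi_i+\sum_{i,j}\frac{\partial f_i}{\partial z_j}\,y_{j,3}\,x_i=0.$$
Order the monomials in the $z_j$ lexicographically, with $z_m>\dots>z_1$. If the $f_i$ are not all zero, let $\mu$ be the largest monomial occurring in them. The second sum only involves monomials smaller than $\mu$. So the coefficient of $\mu$ is a nontrivial linear relation among the $\xi_i$, which is impossible. This proves the claim.

It follows that on $B^\bullet[z_1,\dots,z_m]$, the part of the differential which raises length by one is $\delta$, extended by $\delta z_j=0$. Hence $\mX_{A_m}^\heart\simeq\mathbf A^m\times\mathrm B\Ga^5$, which is not affine. By Proposition \ref{rational} and Lemma \ref{shorten}, the stack $\mX$ is not the even periodization of any affine.
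\end{proof}

\subsection{Failure of closure under limits}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
The first assertion is a case of Theorem \ref{classical}(b). Take $I$ countably infinite in Construction \ref{model}, with the differential $\delta$, and let $\mX$ be the resulting stack. The map $A\to B^0$ is an even cell extension and $B^0\simeq k$. For every even $A$-algebra $C$, the algebra $C\otimes_AB^0$ is even and faithfully flat over $C$. So $\Spec(B^0)\to\Spec(A)^\evp$ is an fpqc cover with \v Cech nerve $\Spec(B^\bullet)$, and $\mX\simeq\Spec(A)^\evp$.

The algebra $A$ is the coproduct of the $k$-algebras $k\otimes\Lambda(x_i)$. By \eqref{adjunction}, the stack $\mX$ is therefore the countable power of $\mathrm B\Ga[\beta^{\pm1}]$ over $\Spec(k)$. Killing the classes $x_i$ gives an additive tower with top $\mX\times_{\Spec(A)}\Spec(B^0)\simeq\Spec(B^0)$.

Let $\widehat A$ and $\widehat B^n$ be the degreewise completions with respect to length. The complex $B^n$ is the sum, and $\widehat B^n$ is the product, of the subcomplexes in which the exponent $j$ of $\beta$ is fixed. The $j$-th of these has homology only in degree $2j$. So $B^n\to\widehat B^n$ is a quasi-isomorphism. Modulo any fixed length, the totalization is computed as in the previous proof. Passing to the limit gives $\sO(\mX)\simeq\Tot(\widehat B^\bullet)\simeq\widehat A$, with zero differential.

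Choose monomials $w_m$ of length $2m$ in pairwise disjoint sets of the variables $x_i$, and put
$$z=\sum_{m\ge1}\beta^mw_m\in\pi_0\widehat A.$$
This element is not nilpotent, since $w_1\cdots w_N$ occurs in $z^N$ with nonzero coefficient. The ideal $J\subseteq\widehat A$ generated by the elements of odd degree consists of nilpotents. So $C=\widehat A/J$ is an even periodic $\sO(\mX)$-algebra in which $z\ne0$. But $z$ vanishes on the atlas, and hence by faithful flatness on every point of $\mX$. The map $\sO(\mX)\to C$ therefore does not come from $\mX(C)$, and $\mX$ is not evenly affine.
\end{proof}

\end{document}
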